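\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cet}[lemma]{Curve Exclusion Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{emp}[lemma]{}
\newtheorem{prob}[lemma]{Problem}
\newtheorem{families}[lemma]{The 95 families}
\newtheorem{mainproof}[lemma]{Proof of Theorem~\ref{thm:curves}}
\newtheorem*{rk*}{Remark}

\theoremstyle{remark}
\newtheorem*{notn*}{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Oh}{\mathcal O}
\newcommand{\hX}{\widehat X}
\newcommand{\hC}{\widehat C}
\newcommand{\dd}{\mathrm d}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\CSXnH}{\CS\left(X,\textstyle\frac{1}{n}\HH\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

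\begin{document}

\title{A short proof of the Curve Exclusion Theorem \\
for Fano 3-fold hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ryder's Curve Exclusion Theorem determines which curves on a general Fano
3-fold hypersurface in one of the 95~families can be strictly canonical
centres of a mobile linear system. We give a short proof that treats all
the families at once and applies to every quasismooth member. It consists
of a growth estimate on the affine cone, followed by one differentiation.
\end{abstract}

\section{Introduction} \label{sec:intro}

The theorem proved here arose from a classification question.

\begin{prob} \label{prob:main}
Given a general member $X = X_d \subset \PP(1,a_1,a_2,a_3,a_4)$ of one of
the 95~families of Fletcher and Reid~\cite{Fl00}, find all the elliptic
and K3~fibrations birational to~$X$.
\end{prob}

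Cheltsov treated the two smooth families, and Ryder several singular
ones; see~\cite{Ry06a,Ry06b} for this history. The elliptic case was
settled for all families by Cheltsov~\cite{Ch07}, following work with
Park~\cite{CP06}, and the K3~case by Cheltsov and Park~\cite{CP09}. In each
of these papers a fibration gives a mobile linear system
$\HH \subset |{-nK_X}|$ such that $K_X + \frac1n\HH$ is not terminal, and
one has to find the centres responsible. Ryder's theorem does this for
curves.

\begin{notn*}
We call $n \ge 1$ the \emph{degree} of $\HH \subset |{-nK_X}|$. The set
$\CSXnH$ consists of the centres on~$X$ of the exceptional divisors~$E$
with discrepancy $a(E,X,\frac1n\HH) \le 0$.
\end{notn*}

\begin{cet} \label{thm:curves}
Let $X = X_d \subset \PP(1,a_1,a_2,a_3,a_4)$ be any quasismooth member of
one of the 95~families, and let $\HH$ be a mobile linear system of
degree~$n$ on~$X$. Then every irreducible curve $C \in \CSXnH$ satisfies
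\[ C \;\subset\; \{\ell_1 = \ell_2 = 0\} \cap X \]
for two linearly independent forms $\ell_1,\ell_2$ of degree~$1$.
\end{cet}

In particular, if $x_0$ is the only coordinate of weight~$1$ then $\CSXnH$
contains no curves. The statement includes~\cite[Theorem~1.5]{Ry06b}, which
has two further hypotheses: that $X$ is general, and that
$K_X + \frac1n\HH$ is strictly canonical.

\begin{emp}
The only earlier proof for all the families that we know is Ryder's. It
bounds $\deg C$, lists the curves within the bound, and excludes them by
test classes in the manner of~\cite{CPR} or by intersection calculations on
auxiliary surfaces. Dozens of cases have to be checked.

The proof below has no cases. We pass to the affine cones
$\hC \subset \hX \subset \CC^5$, and enlarge $\hC$ to a variety~$Z$ by
letting the coordinates of weight greater than~$1$ vary freely. The
equation~$h$ of a member of~$\HH$ has degree~$n$ and vanishes to order at
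least~$n$ along~$\hC$. These two effects balance at infinity, with the
result that $h$ is bounded, hence locally constant, on the intersection
of~$\hX$ with any translate of~$Z$. Differentiating this statement turns
$h$ into a linear equation for~$Z$. Two members of~$\HH$ give two such
equations, and these are $\ell_1$ and~$\ell_2$.
\end{emp}

\begin{emp}
The closest earlier idea, and the starting point for ours, is Pukhlikov's
cone construction; see~\cite[\S1.1]{Pu02}, especially the remark that ends
that section. He shows that a divisor of degree~$n$ on a smooth
hypersurface in ordinary projective space has multiplicity at most~$n$
along any curve~$C$, by intersecting it with the curve residual to~$C$ in a
general cone over~$C$. When all the weights are~$1$, our sets
$\hX \cap (\hC + v)$ are affine models of his residual curves. Pukhlikov's
bound has been extended to complete intersections by Cheltsov and by Suzuki
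(see~\cite[\S2]{Su17}), and there is a weighted version due to
Zhuang~\cite[\S3]{Zh19}. Theorem~\ref{thm:curves} concerns the case of
equality in such a bound. What we add in order to treat it is the weighted
estimate of Lemma~\ref{lemma:growth} and the differentiation of
Lemma~\ref{lemma:linear}. No result from these papers or
from~\cite{Ry06b} is used.
\end{emp}

\subsection*{Contents of this paper}

Section~\ref{sec:growth} proves the growth estimate.
Section~\ref{sec:linear} derives the linear equations and completes the
proof of Theorem~\ref{thm:curves}.

\subsection*{Conventions and assumptions}

\begin{emp}
We work over~$\CC$. A \emph{form} is a weighted homogeneous polynomial in
$x_0,\ldots,x_4$, where $x_i$ has weight~$a_i$ and $a_0 = 1$. Sums, scalar
multiples and linear functions on~$\CC^5$ refer to its ordinary vector
space structure, and $\|\cdot\|$ is the Euclidean norm. Tangent spaces are
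regarded as vector subspaces of~$\CC^5$. The weighted action is written
\[ t * x \;=\; (t^{a_0}x_0,\ldots,t^{a_4}x_4). \]
\end{emp}

\begin{families} \label{facts}
Let $f$ be the equation of~$X$, an irreducible form of degree
$d = a_1 + \cdots + a_4$, and let $\hX = \{f = 0\} \subset \CC^5$. We need
only the following basic properties~\cite{Fl00,CPR}.
\begin{itemize}
\item[(a)] The origin is the unique singular point of~$\hX$. (There are no
others by quasismoothness, and the origin is singular because $d > a_i$ for
all~$i$.)
\item[(b)] Away from finitely many points, $X$ is smooth and
$\hX \smallsetminus \{0\} \to X$ is a $\CC^*$-bundle.
\item[(c)] Every member of $|{-nK_X}| = |\Oh_X(n)|$ is cut out by a form of
degree~$n$.
\end{itemize}
\end{families}

\begin{emp} \label{mult}
We use the hypothesis $C \in \CSXnH$ only through its standard consequence
that $\mult_C H \ge n$ for every $H \in \HH$. To recall the reason, work
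over the generic point of~$C$, where $X$ is smooth. Any divisor with
centre~$C$ is extracted by repeatedly blowing up its
centre~\cite[Lemma~2.45]{KM}. The multiplicities of the transforms of~$\HH$
along these centres do not increase. So if $\mult_C \HH < n$ then, by
induction, all the discrepancies are at least
$1 - \frac1n\mult_C\HH > 0$.
\end{emp}

\begin{emp} \label{liouville}
A polynomial that is bounded on an irreducible Zariski closed set
$R \subset \CC^5$ is constant on~$R$, because a nonconstant morphism
$R \to \CC$ omits only finitely many values. Applying this to the
coordinates shows that $R$ is unbounded if $\dim R > 0$.
\end{emp}

\section{A growth estimate on the affine cone} \label{sec:growth}

Fix an irreducible curve $C \subset X$. Its affine cone $\hC \subset \hX$
is an irreducible surface through the origin, invariant under the weighted
action.

\begin{defn} \label{defn:Z}
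Let $\pi \colon \CC^5 \to \CC^5$ be the linear projection that keeps the
coordinates of weight~$1$ and replaces the others by zero, so that
\begin{equation} \label{eq:pi}
\pi(v) \;=\; \lim_{t \to 0}\; t^{-1}(t * v).
\end{equation}
Let $Z$ be the closure of $\hC + \ker\pi$. The latter set is irreducible
and constructible, so $Z$ is irreducible and is both its Zariski and its
Euclidean closure. Note that $Z$ contains $\hC$ and $\ker\pi$. It is also
invariant under \emph{ordinary} scalar multiplication, since
$tx - t * x \in \ker\pi$ for all $t$ and~$x$.
\end{defn}

\begin{lemma} \label{lemma:growth}
Let $h$ be a form of degree~$n$ cutting out a divisor~$H$ on~$X$ with
$\mult_C H \ge n$. Then there is a constant~$c$ such that
\begin{equation} \label{eq:global}
|h(q)| \;\le\; c\,\|q - z\|^n
\qquad \text{for all $q \in \hX$ and $z \in Z$.}
\end{equation}
Consequently, for each $v \in \CC^5$, $h$ is constant on every irreducible
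component of $\hX \cap (Z + v)$.
\end{lemma}

\begin{proof}[\textsc{Proof}]
By~\ref{facts}(b), the function~$h$ on the manifold
$\hX \smallsetminus \{0\}$ vanishes to order at least~$n$ at a general
point of~$\hC$. By continuity of its derivatives, it does so at every point
of $\hC \smallsetminus \{0\}$. Near each point of the compact set
$\Sigma = \{x \in \hC : \|x\| = 1\}$, forgetting a suitable coordinate
identifies~$\hX$ with a ball in~$\CC^4$ on which the $n$th derivatives
of~$h$ are bounded, and this identification does not increase distances.
Taylor's formula in finitely many such charts gives $c,\varepsilon > 0$
with
\begin{equation} \label{eq:local}
|h(y)| \;\le\; c\,\|y - x\|^n
\qquad \text{if $x \in \Sigma$, $\;y \in \hX$ and
$\|y - x\| \le \varepsilon$.}
\end{equation}

Now take any $q \in \hX$ and $p \in \hC$, and put $v = q - p$. Let $R$ be
an irreducible component through~$p$ of
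\[ \{x \in \hC : f(x + v) = 0\}. \]
This set is defined by one equation on a surface, so $\dim R \ge 1$ and $R$
is unbounded. For nonzero $x \in R$, choose the real number $t > 0$ for
which $t * x \in \Sigma$. As $\|x\| \to \infty$ we have $t \to 0$, and
hence $t * v \to 0$. For large~$\|x\|$ we may therefore
apply~(\ref{eq:local}) to the points $t * x \in \Sigma$ and
$t * x + t * v = t * (x + v) \in \hX$. Since $h$ has degree~$n$, we obtain
\[ |h(x + v)| \;=\; t^{-n}\,|h(t * x + t * v)|
   \;\le\; c\,\|t^{-1}(t * v)\|^n. \]
By~(\ref{eq:pi}), the right hand side tends to $c\,\|\pi(v)\|^n$. Thus the
polynomial $h(x + v)$ is bounded on~$R$, so it is constant
by~\ref{liouville}. Its value at $x = p$ is~$h(q)$, and therefore
\[ |h(q)| \;\le\; c\,\|\pi(q - p)\|^n. \]

For any $z \in p + \ker\pi$ we have
$\|\pi(q - p)\| = \|\pi(q - z)\| \le \|q - z\|$. This
proves~(\ref{eq:global}) for $z \in \hC + \ker\pi$, and by continuity for
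all $z \in Z$. Finally, for any $v \in \CC^5$, (\ref{eq:global}) gives
$|h| \le c\,\|v\|^n$ on $\hX \cap (Z + v)$, so the last assertion follows
from~\ref{liouville}.
\end{proof}

\section{Linear equations for the curve} \label{sec:linear}

We can translate~$Z$ so that any chosen point of it lands on a given point
$q \in \hX$. Lemma~\ref{lemma:growth} therefore constrains the single
linear function~$\dd h_q$ on all the tangent spaces of~$Z$.

\begin{lemma} \label{lemma:linear}
Let $h$ be as in Lemma~\ref{lemma:growth}, let $q \in \hX$, and consider
the linear functions $\alpha = \dd f_q$ and $\beta = \dd h_q$ on~$\CC^5$.
If $\alpha$ is not identically zero on~$Z$, then $\beta - \lambda\alpha$
vanishes on~$Z$ for some $\lambda \in \CC$.
\end{lemma}

\begin{proof}[\textsc{Proof}]
Let $z$ be a smooth point of~$Z$ with $\alpha(z) \ne 0$, and put
$T = T_zZ$. As $Z$ is invariant under scalar multiplication, $z \in T$; in
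particular $\alpha|_T \ne 0$. The translate $Z + (q - z)$ is smooth at~$q$
with tangent space~$T$, so its intersection with~$\hX$ is smooth at~$q$
with tangent space $T \cap \ker\alpha$. By Lemma~\ref{lemma:growth}, $h$ is
constant near~$q$ on this intersection. Hence $\beta$ vanishes on
$T \cap \ker\alpha$.

For every $w \in T$ the vector $\alpha(z)w - \alpha(w)z$ lies in
$T \cap \ker\alpha$, so
\[ \alpha(z)\beta(w) - \alpha(w)\beta(z) \;=\; 0. \]
This says that the rational function $\beta/\alpha$ on~$Z$ has zero
differential at~$z$. Such points~$z$ form a dense open subset of the
irreducible variety~$Z$, so $\beta/\alpha$ is a constant~$\lambda$.
\end{proof}

\begin{mainproof}
Let $h_1,h_2$ be forms of degree~$n$ cutting out two distinct members
of~$\HH$. By~\ref{mult}, both satisfy the hypothesis of
Lemma~\ref{lemma:growth}. Take a general point $q \in \hX$, and put
$\alpha = \dd f_q$ and $\beta_i = (\dd h_i)_q$.

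First, $\alpha,\beta_1,\beta_2$ are linearly independent. Indeed, a
polynomial relation between $h_1$ and~$h_2$ on~$\hX$ could be taken
homogeneous, and would then split into linear factors, making $h_1$
and~$h_2$ proportional on~$\hX$. So $(h_1,h_2) \colon \hX \to \CC^2$ is
dominant, and by generic smoothness $\beta_1,\beta_2$ are independent on
$T_q\hX = \ker\alpha$.

Secondly, $\alpha$ is not identically zero on~$Z$. To see this, fix a
nonzero $z \in Z$. Then $\alpha(z)$ is the value at~$q$ of the polynomial
$\partial_z f = \sum z_i\,\partial f/\partial x_i$. If this vanished on all
of~$\hX$, it would be a multiple of~$f$ of smaller ordinary degree, hence
zero. Translation by~$z$ would then preserve~$\hX$, which is impossible
because $\hX$ has exactly one singular point~(\ref{facts}(a)).

By Lemma~\ref{lemma:linear} there are constants $\lambda_1,\lambda_2$ such
that the independent linear functions
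\[ \ell_1 \;=\; \beta_1 - \lambda_1\alpha, \qquad
   \ell_2 \;=\; \beta_2 - \lambda_2\alpha \]
vanish on~$Z$. Since $Z \supset \ker\pi$, they involve only the coordinates
of weight~$1$, so they are forms of degree~$1$. Since $Z \supset \hC$, they
vanish on~$C$.
\hfill $\qedsymbol$
\end{mainproof}

\begin{rk*}
If the map defined by~$\HH$ has image of dimension $r - 1$, we can choose
$r$ equations $h_1,\ldots,h_r$ that are algebraically independent on~$\hX$.
The same proof then gives $r$ independent forms of degree~$1$ vanishing
on~$C$. In the elliptic case of Problem~\ref{prob:main}, for instance,
there are three.
\end{rk*}

\end{document}
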